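\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CO}{\mathbb C}
\newcommand{\RE}{\mathbb R}
\newcommand{\DD}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\textnormal{d}}
\renewcommand{\Re}{\operatorname{Re}}

\title[A short proof of the point-like limit]{A short proof of the point-like limit for a NLS equation with concentrated nonlinearity in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cacciapuoti, Finco, Noja and Teta proved that the three dimensional Schr\"odinger equation with a nonlinearity concentrated at a point is the limit of nonlocal equations of range $\ve$, with an $L^2$ error $O(\ve^\delta)$ for every $\delta<1/4$. We give a short proof, in which the regularized solution is compared with a mollification of the limit solution. The comparison rests on one linear estimate, a consequence of Plancherel's theorem. It gives the optimal rate $\ve^{1/2}$, and it works for every power and either sign of the nonlinearity as long as the limit solution exists.
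\end{abstract}

\maketitle

\section{Introduction}

In this paper we give an elementary derivation of the nonlinear point interaction in $\RE^3$ from a regularized dynamics. Fix $\gamma\in\RE$ and $\mu\geq0$, and set
\[
F(z)=\gamma|z|^{2\mu}z,\qquad G(x)=\frac1{4\pi|x|},
\]
\[
\DD=\big\{\psi\in L^2(\RE^3)\;\big|\;\psi=\phi+qG,\ \phi\in\dot H^2(\RE^3),\ q\in\CO,\ \phi(0)=F(q)\big\}.
\]
One calls $\phi$ the regular part of $\psi$, and $q$ its charge. The \emph{limit problem} is
\begin{equation}\label{limit}
i\partial_t\psi(t)=-\Delta\phi(t),\qquad \psi(t)=\phi(t)+q(t)G\in\DD,\qquad \psi(0)=\psi_0 .
\end{equation}
A \emph{strong solution} on $[0,T]$ is a function $\psi\in C^1([0,T],L^2(\RE^3))$ which satisfies \eqref{limit} at every time. For such a solution $\Delta\phi(t)$ is continuous in $L^2$. The charge is continuous as well, because $q(t)\delta_0=\Delta\phi(t)-\Delta\psi(t)$.

For $\mu=0$ this is the linear point interaction of \cite{AGHH}. The nonlinear model was solved in the energy space in \cite{ADFT1}, after its one dimensional counterpart \cite{AT}. Its solutions can blow up when $\gamma<0$ and $\mu\ge1$, see \cite{ADFT2}. In dimension one, derivations from regular models are given in \cite{CFNT1,AL,HKV}. The subject is surveyed in \cite{T}.

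The three dimensional approximation considered here was conjectured in \cite{C} and established in \cite{CFNT}. Let $\rho\in\mathcal S(\RE^3)$ be nonnegative and radial, with $\int\rho=1$, and put
\[
\rho^\ve(x)=\ve^{-3}\rho(x/\ve),\qquad G^\ve=\rho^\ve*G,\qquad \ell=(\rho,\rho*G).
\]
Given $\psi_0=\phi_0+q_0G\in\DD$, the \emph{scaled problem} is
\begin{equation}\label{scaled}
\begin{gathered}
i\partial_t\psi^\ve=-\Delta\psi^\ve+\Big(-\frac\ve\ell+\gamma\frac{\ve^{2+2\mu}}{\ell^{2+2\mu}}|(\rho^\ve,\psi^\ve)|^{2\mu}\Big)(\rho^\ve,\psi^\ve)\rho^\ve,\\
\psi^\ve(0)=\psi_0^\ve:=\phi_0+q_0G^\ve ,
\end{gathered}
\end{equation}
and its charge is $q^\ve(t)=\frac\ve\ell(\rho^\ve,\psi^\ve(t))$. We prove the following.

\begin{theorem}\label{t:main}
Let $\psi_0\in\DD$ and $T>0$. Suppose that $\gamma\geq0$ and $\mu\geq0$, or that $\gamma<0$ and $0\leq\mu<1$. Then \eqref{limit} has a unique strong solution $\psi$ on $[0,T]$, and there is a constant $C$ such that the solution of \eqref{scaled} satisfies
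\begin{equation}\label{main}
\sup_{t\in[0,T]}\|\psi^\ve(t)-\psi(t)\|_{L^2}\leq C\ve^{1/2},\qquad 0<\ve\leq1 .
\end{equation}
Moreover, as $\ve\to0$, uniformly in $t\in[0,T]$,
\begin{equation}\label{refined}
q^\ve(t)\to q(t),\qquad \big\|\psi^\ve(t)-\psi(t)-q(t)(G^\ve-G)\big\|_{L^2}=o(\ve^{1/2}).
\end{equation}
The same conclusions hold for all $\gamma\in\RE$ and $\mu\geq0$, provided that a strong solution exists on $[0,T]$.
\end{theorem}

This contains the main theorem of \cite{CFNT}, which is \eqref{main} with $\ve^\delta$, $0\le\delta<1/4$, in place of $\ve^{1/2}$. Since $\|G^\ve-G\|_{L^2}$ is a positive multiple of $\ve^{1/2}$, \eqref{refined} shows that the exponent $1/2$ is optimal unless $q$ vanishes identically.

Let us compare our argument with that of \cite{CFNT}, the only earlier proof we know. There one subtracts the Volterra equations for $q^\ve$ and $q$, and estimates the half derivative of the remainder through a sequence of oscillatory integrals. This requires energy estimates uniform in $\ve$, and bounds on the derivative and the half derivative of $q^\ve$. A further argument leads from the charges back to the wave functions.

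None of these steps is needed here. The mollified solution $\rho^\ve*\psi$ solves, like $\psi^\ve$, the free equation with a source proportional to $\rho^\ve$. So the difference $w$ of the two, after a free wave is removed, satisfies
\[
i\partial_tw=-\Delta w-r(t)\rho^\ve,\qquad w(0)=0,
\]
where $r$ is essentially $q^\ve-q$. The proof then has three steps.
\begin{enumerate}
\item \emph{Consistency.} By the boundary condition in $\DD$, the function $h=(\rho^\ve,w)-\frac\ell\ve r$ equals $F(q^\ve)-F(q)+o(\ve^{1/2})$.
\item \emph{Stability.} In $L^2(e^{-2\lambda t}\dd t)$ the linear map $h\mapsto r$ has norm $O(\lambda^{-1/2})$, and $\frac{d}{dt}\|w\|_{L^2}^2\le2|r||h|$. For $\lambda$ large the nonlinearity is absorbed. Hence $\|w\|_{L^2}=o(\ve^{1/2})$ as long as $|q^\ve-q|\le1$.
\item \emph{Continuation.} By the Cauchy--Schwarz inequality, $|q^\ve-q|\le C\ve^{-1/2}\|w\|_{L^2}+C\ve=o(1)$. So the condition $|q^\ve-q|\le1$ persists.
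\end{enumerate}

The pattern of these three steps is classical in numerical analysis, see \cite{S}. The multiplier in the second step is the denominator of the resolvent formula for a rank one perturbation, familiar from the linear theory \cite{AGHH}. The charge $q^\ve$, and the use of $G^\ve$ as a regularized singular part, come from \cite{CFNT}.

The paper is organized as follows.

\noindent
In Section \ref{s:prelim} we fix the notation and prove two elementary lemmata.

\noindent
In Section \ref{s:limit} we construct the strong solution, so that no result of \cite{CFNT} has to be quoted. A reader who grants that $\psi$ exists can skip this section.

\noindent
In Section \ref{s:scaled} we solve and rewrite the scaled problem.

\noindent
In Section \ref{s:apriori} we prove the linear estimate.

\noindent
In Section \ref{s:conv} we prove Theorem \ref{t:main}.

\section{Notation and preliminaries}\label{s:prelim}

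We write $\|\cdot\|$ for the $L^2$ norm in the space variable, and $(f,g)=\int\bar fg$. The free group is $U(t)=e^{it\Delta}$. Constants $C$ may depend on $\rho$, $\gamma$, $\mu$, $T$ and $\psi$, but not on $\ve\in(0,1]$.

\subsection{Fourier transform and convolutions}
The unitary Fourier transform of $f$ is $\hat f$. As in \cite{CFNT}, $\phi\in\dot H^2(\RE^3)$ means that $\hat\phi\in L^1_{loc}$ and $|k|^2\hat\phi\in L^2$. Then $\hat\phi\in L^1$, so $\phi$ is bounded and continuous.

Convolution with $\rho^\ve$ is the Fourier multiplier $\theta(\ve k)$, where $\theta(k)=\int\rho(x)\cos(k\cdot x)\dd x$. Clearly
\begin{equation}\label{theta}
|\theta(k)|\leq1,\qquad |1-\theta(k)|\leq C\min\{1,|k|^2\}.
\end{equation}
Together with $\hat G(k)=(2\pi)^{-3/2}|k|^{-2}$, this gives
\begin{equation}\label{moll}
\|\phi-\rho^\ve*\phi\|\leq C\ve^2\|\Delta\phi\|,\qquad \|G^\ve-G\|=c_\rho\,\ve^{1/2},
\end{equation}
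with $0<c_\rho<\infty$. We also have
\begin{equation}\label{scaling}
-\Delta G^\ve=\rho^\ve,\qquad (\rho^\ve,G^\ve)=\ell/\ve,\qquad \|\rho^\ve\|=\ve^{-3/2}\|\rho\|.
\end{equation}

\subsection{Technical lemmata}

\begin{lemma}\label{l:tail}
If $\phi(t)\in\dot H^2(\RE^3)$ and $\Delta\phi\in C([0,T],L^2)$, then
\[
\sup_{t\in[0,T]}\int_{\RE^3}\min\{1,\ve^2|k|^2\}\,|\hat\phi(t,k)|\dd k=o(\ve^{1/2})\qquad\text{as }\ve\to0 .
\]
\end{lemma}

\begin{proof}
Split the integral at $|k|=\ve^{-1/2}$. The $L^2$ norm of $\min\{|k|^{-2},\ve^2\}$ is $C\ve^{1/2}$, so the Cauchy--Schwarz inequality gives the bound
\[
C\ve^{5/4}\|\Delta\phi(t)\|+C\ve^{1/2}\big\|\widehat{\Delta\phi}(t)\big\|_{L^2(|k|>\ve^{-1/2})}.
\]
The last norm tends to zero uniformly in $t$, because $\Delta\phi(t)$ ranges over a compact subset of $L^2$.
\end{proof}

The function $\sigma=\rho*\rho$ is Schwartz, radial and nonnegative, with $\int\sigma=1$ and $\int\sigma G=\ell$. We write $\sigma(y)$ for its value at $|x|=y$, and for $\Re z\geq0$ we define
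\[
m(z)=\int_{\RE^3}\sigma(x)\big(1-e^{-z|x|}\big)G(x)\dd x=\int_0^\infty y\,\sigma(y)\big(1-e^{-zy}\big)\dd y .
\]

\begin{lemma}\label{l:symbol}
There is $c_0>0$ such that $|m(z)|\geq c_0\min\{1,|z|\}$ whenever $\Re z\geq0$.
\end{lemma}

\begin{proof}
By dominated convergence, $m$ is continuous and $m(z)/z\to1/(4\pi)$ as $z\to0$. An integration by parts gives $|m(z)-\ell|\leq\|(y\sigma)'\|_{L^1(0,\infty)}/|z|$, so $m(z)\to\ell>0$ as $|z|\to\infty$. For $z\neq0$ we have $\Re(1-e^{-zy})>0$ for almost every $y>0$, hence $m(z)\neq0$. The claim follows by compactness.
\end{proof}

\section{The limit problem}\label{s:limit}

The next statement is the existence part of \cite[Theorem 2]{CFNT}. We prove it through the usual reduction to the half-line \cite[Ch.~I.1]{AGHH}, where $H^1$ regularity of the charge suffices. Related boundary value problems are studied in \cite{BO}. The Volterra equation and the use of the conservation laws follow \cite{AT,ADFT1}, and the contraction with two norms is Kato's device \cite{K}.

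\begin{proposition}\label{p:exist}
Suppose that $\gamma\geq0$ or $\mu<1$. For every $\psi_0\in\DD$ and $T>0$, problem \eqref{limit} has a strong solution on $[0,T]$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to the half-line.}
For a function $u(y)$ on $\RE_+$, write $uG$ for $u(|x|)G(x)$. Recall that $u\mapsto uG$ is a multiple of a unitary map from $L^2(\RE_+)$ onto the radial functions in $L^2(\RE^3)$. It maps $H^2\cap H^1_0(\RE_+)$ onto the radial functions in $H^2(\RE^3)$, and there $\Delta(uG)=u''G$.

The function $(e^{-|x|}-1)G$ has Fourier transform $-\hat G(k)/(1+|k|^2)$, so it lies in $\dot H^2$ and its Laplacian is $e^{-|x|}G$. Thus an $L^2$ function has the form $\phi+qG$, with $\phi\in\dot H^2$, if and only if it differs from $qe^{-|x|}G$ by an element of $H^2$. The radial functions of this form are therefore the $uG$ with $u\in H^2(\RE_+)$, and for them
\[
q=u(0),\qquad \phi(0)=u'(0)/(4\pi),\qquad \Delta\phi=u''G .
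\]

Write $\psi_0=u_0G+\psi_0^\perp$, where $\psi_0^\perp\in H^2(\RE^3)$ has zero spherical means. The continuous function $U(t)\psi_0^\perp$ also has zero spherical means, so it vanishes at the origin. Hence $u_0'(0)=4\pi F(q_0)$, and $\psi=uG+U(t)\psi_0^\perp$ is a strong solution if $u\in C([0,T],H^2(\RE_+))\cap C^1([0,T],L^2(\RE_+))$ solves
\begin{equation}\label{half}
i\partial_tu=-u'',\qquad u'(t,0)=N(u(t,0)),\qquad u(0,\cdot)=u_0,
\end{equation}
with $N=4\pi F$. We shall solve \eqref{half} with the globally Lipschitz function
\[
N(z)=4\pi\gamma\min\{|z|,R\}^{2\mu}z,\qquad R>|q_0|,
\]
and then show that $|u(t,0)|\le R$ when $R$ is large.

\smallskip
\emph{Step 2: prescribed Neumann data.}
The cosine transform $\CC u(k)=\int_0^\infty u(y)\cos(ky)\dd y$ is a multiple of a unitary operator on $L^2(\RE_+)$. A function $u\in L^2$ lies in $H^2$ and has $u'(0)=g$ if and only if $k^2\CC u+g\in L^2$; to see this, take the even extension of $u+ge^{-y}$. In that case
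\[
\CC(-u'')=k^2\CC u+g,\qquad u(0)=\frac2\pi\int_0^\infty\CC u\dd k .
\]
We also use the operator $Jv(k)=\int_0^\tau e^{ik^2s}v(s)\dd s$. It is bounded from $L^2(0,\tau)$ to $L^2(\RE_+)$: apply the Cauchy--Schwarz inequality for $k\leq1$, and Plancherel's theorem in the variable $k^2$ for $k\geq1$.

Let $g\in H^1(0,\tau)$ with $g(0)=u_0'(0)$. Set $b_0=\CC(-u_0'')$, and define $b$ and $u$ by
\[
b(t)=e^{-ik^2t}\big(b_0+J(\mathbf 1_{[0,t]}\dot g)\big),\qquad \CC u(t)=\CC u_0-i\int_0^tb(s)\dd s .
\]
Then $b\in C([0,\tau],L^2)$. For almost every $k$ we have $\partial_tb=-ik^2b+\dot g=\partial_t(k^2\CC u+g)$, so $b=k^2\CC u+g$. Therefore $u\in C([0,\tau],H^2)\cap C^1([0,\tau],L^2)$, $i\partial_tu=-u''$ and $u'(t,0)=g(t)$.

To find $u(t,0)$, note that
\[
\int_0^nb(t,k)\dd k=J^*(\mathbf 1_{[0,n]}b_0)(t)+\int_0^t\Big(\int_0^ne^{-ik^2s}\dd k\Big)\dot g(t-s)\dd s .
\]
The inner integral is bounded by $Cs^{-1/2}$, and tends to $\frac12\sqrt{\pi/(is)}$ as $n\to\infty$. So the right-hand side converges in $L^2(0,\tau)$, and
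\begin{equation}\label{trace}
u(t,0)=q_0+\int_0^t(f+a*\dot g)\dd s=q_0+\int_0^tf\dd s+\big(a*(g-g(0))\big)(t).
\end{equation}
Here $f=-\frac{2i}\pi J^*b_0\in L^2(0,\tau)$, $a(t)=-\sqrt{i/(\pi t)}$, and the convolutions are taken over $[0,t]$.

\smallskip
\emph{Step 3: fixed point.}
Let $L_N$ be the Lipschitz constant of $N$, and choose $\tau>0$ with $L_N\|a\|_{L^1(0,\tau)}\leq1/2$. The set
\[
B=\big\{q\in H^1(0,\tau)\;\big|\;q(0)=q_0,\ \|\dot q\|_{L^2(0,\tau)}\leq2\|f\|_{L^2(0,\tau)}\big\}
\]
is closed in $C([0,\tau])$, by weak compactness. Send $q\in B$ to the function \eqref{trace} with $g=N(q)$. Since $|\dot g|\leq L_N|\dot q|$, the first expression in \eqref{trace} shows that this map preserves $B$. The second shows that it is a contraction in the supremum norm. Its fixed point gives a solution of \eqref{half} on $[0,\tau]$. As $\tau$ depends only on $L_N$, finitely many repetitions give a solution on $[0,T]$, with $q=u(\cdot,0)\in H^1(0,T)$.

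\smallskip
\emph{Step 4: removal of the cutoff.}
The norm $\|u(t)\|$ is constant, because $\bar qN(q)$ is real. With $g=N(q)$, an integration by parts gives
\begin{multline*}
\|u'(t)\|^2-\|u'(s)\|^2=-\Re\big(u(t)-u(s),u''(t)+u''(s)\big)\\
-\Re\big[\,\overline{(q(t)-q(s))}\,(g(t)+g(s))\big].
\end{multline*}
So $\|u'\|^2$ is absolutely continuous, and since $\partial_tu=iu''$ its derivative is $-2\Re[\,\overline{\dot q}\,N(q)]$. Hence $\|u'\|^2+V(q)$ is constant, where
\[
V(z)=8\pi\gamma\int_0^{|z|}\min\{y,R\}^{2\mu}y\dd y .
\]
It follows that
\[
|q(t)|^4\leq4\|u(t)\|^2\|u'(t)\|^2=4\|u_0\|^2\big(\|u_0'\|^2+V(q_0)-V(q(t))\big).
\]
Now $|V(z)|\leq4\pi|\gamma||z|^{2\mu+2}$, and by hypothesis either $V\geq0$ or $2\mu+2<4$. In both cases $|q|$ is bounded by a constant independent of $R$. For $R$ larger than this constant, $N(q)=4\pi F(q)$.
\end{proof}

\section{The scaled problem}\label{s:scaled}

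\begin{proposition}\label{p:scaled}
For all $\gamma\in\RE$, $\mu\geq0$ and $\ve>0$, problem \eqref{scaled} has a unique solution $\psi^\ve\in C([0,\infty),H^2)\cap C^1([0,\infty),L^2)$, and $\|\psi^\ve(t)\|=\|\psi_0^\ve\|$.
\end{proposition}

\begin{proof}
Both $\psi_0^\ve=\psi_0+q_0(G^\ve-G)$ and $\Delta\psi_0^\ve=\Delta\phi_0-q_0\rho^\ve$ lie in $L^2$, so $\psi_0^\ve\in H^2$. The interaction term in \eqref{scaled} is a Lipschitz map from bounded subsets of $L^2$ into $H^2$. A contraction in Duhamel's formula therefore gives a unique local solution with the stated regularity, for a time which depends only on $\ve$ and on the $L^2$ norm of the datum. This norm is conserved because the coupling is real, so the solution is global.
\end{proof}

Set $p^\ve=q^\ve-\frac\ve\ell F(q^\ve)$. Then \eqref{scaled} and the definition of $q^\ve$ give
\begin{equation}\label{form1}
i\partial_t\psi^\ve=-\Delta\psi^\ve-p^\ve\rho^\ve,\qquad (\rho^\ve,\psi^\ve)-\frac\ell\ve\,p^\ve=F(q^\ve).
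\end{equation}
By \eqref{scaling}, the second identity reads $(\rho^\ve,\psi^\ve-p^\ve G^\ve)=F(q^\ve)$. It is a smeared version of the boundary condition in $\DD$.

\section{An a priori estimate on the charge}\label{s:apriori}

We now study the linear system behind \eqref{form1}. For a function $f$ on $[0,\tau]$ and $\lambda>0$, let $\|f\|_\lambda=\|e^{-\lambda t}f\|_{L^2(0,\tau)}$.

\begin{proposition}\label{p:stab}
Let $r,h\in C([0,\tau])$ and $w\in C([0,\tau],H^2)\cap C^1([0,\tau],L^2)$ satisfy
\begin{equation}\label{linear}
i\partial_tw=-\Delta w-r\rho^\ve,\qquad (\rho^\ve,w)-\frac\ell\ve\,r=h,\qquad w(0)=0 .
\end{equation}
If $0<\lambda\leq\ve^{-2}$, then, with $c_0$ as in Lemma \ref{l:symbol},
\begin{gather}
c_0\sqrt\lambda\,\|r\|_\lambda\leq\|h\|_\lambda,\label{stab1}\\
\sup_{t\in[0,\tau]}\|w(t)\|^2\leq2e^{2\lambda\tau}\|r\|_\lambda\|h\|_\lambda.\label{stab2}
\end{gather}
\end{proposition}

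\begin{proof}
Since $(w,\rho^\ve)=\bar h+\frac\ell\ve\bar r$, we have
\[
\frac{d}{dt}\|w\|^2=2\Re\big[ir\,(w,\rho^\ve)\big]=2\Re\big[ir\bar h\big]\leq2|r||h| .
\]
Integration and the Cauchy--Schwarz inequality give \eqref{stab2}.

To prove \eqref{stab1}, we first extend the solution to all positive times. The operator $A=-\Delta-\frac\ve\ell(\rho^\ve,\cdot)\rho^\ve$ is self-adjoint with domain $H^2$. For $t>\tau$ put
\[
w(t)=e^{-i(t-\tau)A}w(\tau),\qquad r(t)=\frac\ve\ell(\rho^\ve,w(t)),\qquad h(t)=0 .
\]
Then $w$ is continuous, $r$ is bounded and piecewise continuous, and \eqref{linear} holds for all $t\neq\tau$. By Duhamel's formula,
\[
h(t)=i\int_0^tK(t-t')r(t')\dd t'-\frac\ell\ve\,r(t),\qquad K(t)=(\rho^\ve,U(t)\rho^\ve).
\]

The functions $h$, $r$, $K$ are bounded, so their Laplace transforms $\tilde h$, $\tilde r$, $\tilde K$ are defined on the line $\Re s=\lambda$. Let $\kappa$ be the square root of $-is$ with $\Re\kappa>0$. The kernel of $(-\Delta+\kappa^2)^{-1}$ is $e^{-\kappa|x|}G(x)$, hence
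\[
i\tilde K(s)=\int_{\RE^3}\frac{|\widehat{\rho^\ve}(k)|^2}{|k|^2+\kappa^2}\dd k
=\frac1\ve\int_{\RE^3}\sigma(x)e^{-\ve\kappa|x|}G(x)\dd x=\frac{\ell-m(\ve\kappa)}\ve .
\]
The two terms $\ell/\ve$ cancel, and we are left with
\[
\tilde h(s)=-\ve^{-1}m(\ve\kappa)\,\tilde r(s).
\]
Since $|\kappa|=|s|^{1/2}\geq\sqrt\lambda$, Lemma \ref{l:symbol} gives
\[
\ve^{-1}|m(\ve\kappa)|\geq c_0\min\{\ve^{-1},|\kappa|\}\geq c_0\sqrt\lambda .
\]
By Plancherel's theorem,
\[
c_0\sqrt\lambda\,\|e^{-\lambda t}r\|_{L^2(0,\infty)}\leq\|e^{-\lambda t}h\|_{L^2(0,\infty)}=\|h\|_\lambda ,
\]
which implies \eqref{stab1}.
\end{proof}

\section{Convergence to the limit dynamics}\label{s:conv}

In this section $\gamma\in\RE$ and $\mu\geq0$ are arbitrary, and $\psi=\phi+qG$ is any strong solution on $[0,T]$. Let
\[
\xi=\psi_0^\ve-\rho^\ve*\psi_0=\phi_0-\rho^\ve*\phi_0\in H^2,
\]
and define
\[
w(t)=\psi^\ve(t)-\rho^\ve*\psi(t)-U(t)\xi,\qquad r(t)=p^\ve(t)-q(t).
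\]
Convolution with $\rho^\ve$ is bounded from $L^2$ to $H^2$, so $w\in C([0,T],H^2)\cap C^1([0,T],L^2)$.

\begin{proposition}\label{p:cons}
The functions $w$ and $r$ satisfy \eqref{linear} on $[0,T]$, with
\begin{equation}\label{h}
h=F(q^\ve)-F(q)-Y^\ve,\qquad \sup_{[0,T]}|Y^\ve|=o(\ve^{1/2}).
\end{equation}
Moreover,
\begin{equation}\label{inverse}
|q^\ve(t)-q(t)|\leq C\ve^{-1/2}\|w(t)\|+C\ve,\qquad t\in[0,T].
\end{equation}
\end{proposition}

\begin{proof}
Convolve \eqref{limit} with $\rho^\ve$. By \eqref{scaling}, the function $v=\rho^\ve*\psi=\rho^\ve*\phi+qG^\ve$ satisfies
\[
i\partial_tv=-\Delta v-q\rho^\ve,\qquad (\rho^\ve,v)-\frac\ell\ve\,q=(\rho^\ve,\rho^\ve*\phi).
\]
Subtract these identities from \eqref{form1}, and use $\phi(t,0)=F(q(t))$. This gives \eqref{linear} and the formula for $h$, with
\begin{align*}
Y^\ve(t)&=(\rho^\ve,\rho^\ve*\phi(t))-\phi(t,0)+(\rho^\ve,U(t)\xi)\\
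&=\int_{\RE^3}\frac{\theta(\ve k)-1}{(2\pi)^{3/2}}\Big[\big(\theta(\ve k)+1\big)\hat\phi(t,k)-\theta(\ve k)e^{-i|k|^2t}\hat\phi_0(k)\Big]\dd k .
\end{align*}
The bound on $Y^\ve$ follows from \eqref{theta} and Lemma \ref{l:tail}. Finally, pairing the definition of $w$ with $\frac\ve\ell\rho^\ve$, we find
\[
q^\ve-q=\frac\ve\ell\big[(\rho^\ve,w)+F(q)+Y^\ve\big].
\]
Since $\|\rho^\ve\|=\ve^{-3/2}\|\rho\|$, this proves \eqref{inverse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
A strong solution $\psi$ exists by Proposition \ref{p:exist} or, in the last assertion of the theorem, by hypothesis. Let $L>0$ be a Lipschitz constant for $F$ on the disc $|z|\leq1+\max_{[0,T]}|q|$, and fix $\lambda$ by
\[
c_0\sqrt\lambda=2L .
\]
Take $\ve$ so small that $\lambda\leq\ve^{-2}$ and $|q^\ve(0)-q_0|<1$. This is possible by \eqref{inverse}, since $w(0)=0$. Let $\tau\in(0,T]$ be the largest time such that $|q^\ve-q|\leq1$ on $[0,\tau]$.

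On $[0,\tau]$ we have $|q^\ve-q|=|r+\frac\ve\ell F(q^\ve)|\leq|r|+C\ve$. Hence, by \eqref{h},
\[
|h|\leq L|r|+\eta_\ve,\qquad\text{where}\quad \eta_\ve=C\ve+\sup_{[0,T]}|Y^\ve|=o(\ve^{1/2}).
\]
Together with \eqref{stab1}, this gives
\[
2L\|r\|_\lambda\leq\|h\|_\lambda\leq L\|r\|_\lambda+\sqrt T\,\eta_\ve .
\]
Thus $\|r\|_\lambda\leq\sqrt T\eta_\ve/L$ and $\|h\|_\lambda\leq2\sqrt T\eta_\ve$. By \eqref{stab2} and then \eqref{inverse},
\begin{equation}\label{final}
\sup_{[0,\tau]}\|w\|\leq C\eta_\ve,\qquad \sup_{[0,\tau]}|q^\ve-q|\leq C\ve^{-1/2}\eta_\ve+C\ve ,
\end{equation}
with $C$ independent of $\tau$. The last bound tends to zero, so it is less than $1$ for all $\ve$ below some $\ve_0>0$. For such $\ve$, the continuity of $q^\ve-q$ and the maximality of $\tau$ force $\tau=T$.

Now write
\[
\psi^\ve-\psi-q\,(G^\ve-G)=w+(\rho^\ve*\phi-\phi)+U(t)\xi .
\]
By \eqref{moll}, the last two terms are $O(\ve^2)$ in $L^2$, uniformly on $[0,T]$. So \eqref{final} proves \eqref{refined}. Since $\|G^\ve-G\|=c_\rho\ve^{1/2}$, it also proves \eqref{main} for $\ve<\ve_0$. For $\ve_0\leq\ve\leq1$ it is enough to enlarge $C$, because $\|\psi^\ve(t)\|=\|\psi_0^\ve\|\leq\|\psi_0\|+c_\rho|q_0|$.

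Finally, every strong solution with datum $\psi_0$ is the limit of the same family $\psi^\ve$, so the strong solution is unique.
\end{proof}

\end{document}
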